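\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\inv}{^{-1}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\RR}{\mathcal R_{\bv,\bw}}
\newcommand{\ZZ}{\mathcal Z_{\bv,\bw}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VBP}{\mathsf{VBP}}

\begin{document}
\title{Closed forms of the generalized Chamber Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marsh and Rietsch parametrized the Deodhar components of a flag variety
$G/B$ and inverted their parametrizations up to a correction term, which
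has to be computed recursively. They asked for a closed formula for this
term, and for an extension of their theorem to all elements of $G$. We
solve both problems, in every type and over every field. The correction
term is a sum over trees whose size is bounded in terms of the height of a
root. It disappears when one passes to echelon representatives, and this
leads to a factorization of every element of $G$ in which all parameters
are Laurent monomials in minors. For $SL_d$ we prove that the correction
term can require exponentially many monomials in arbitrary minors, and
that it is always a determinant of polynomial size if and only if
$\VP=\VBP$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a split, simply connected, semisimple group over a field $\K$,
such as $SL_d$, and let $B^+$ and $B^-$ be opposite Borel subgroups. A
point of the flag variety can be written as $z\dot wB^+$, with $z\in B^+$
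unipotent and $w$ in the Weyl group. A reduced expression
$w=s_{i_1}\cdots s_{i_n}$ joins this point to $B^+$ by a sequence of
intermediate flags. Prescribing the $B^-$-orbit of each of them defines a
Deodhar component \cite{De}. Marsh and Rietsch \cite{MR} showed that the
points of a component are parametrized by products $g_1\cdots g_n$, in
which $g_k$ has one of the forms $y_{i_k}(t_k)$, $\dot s_{i_k}$ or
$x_{i_k}(m_k)\dot s_{i_k}\inv$. Their main theorem, which generalizes the
Chamber Ansatz of Berenstein and Zelevinsky \cite{BZ}, says that
\[
t_k=r_k\inv,\qquad m_k=r_k-(\text{a minor of }g_1\cdots g_{k-1}),
\]
where $r_k$ is a Laurent monomial in minors of $z$. The second formula is
a recursion, since its correction term involves the earlier parameters.

Two problems are left open in \cite{MR}. The first is to express the
correction term in closed form through minors of $z$
\cite[Remark 7.2]{MR}. The second is to parametrize every element of the
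group, by extending the Chamber Ansatz of Fomin and Zelevinsky \cite{FZ}
from an open subset of each double Bruhat cell to the whole cell
\cite[Remark 1.1]{MR}.

In this paper we solve both problems. We start by showing that the echelon
representative of a flag, which does not depend on any reduced expression,
satisfies a Chamber Ansatz with no correction term
(Theorem~\ref{t:echelon}). In Section~\ref{s:closed} we return to the
parameters $m_k$ and write them as sums over trees
(Theorem~\ref{t:closed}). The leaves are weighted by explicit expressions
in chamber minors, and the other vertices by integers. The number of
leaves is less than the Coxeter number, however long the word is.

Section~\ref{s:group} treats the group. For every element of $G$, and
every double reduced word for its double Bruhat cell, we give a
factorization all of whose parameters are Laurent monomials in minors. We
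also give closed formulas for free parameters on every stratum
(Theorem~\ref{t:group}). On the open stratum both constructions reduce to
the factorization of \cite{FZ}.

For $SL_d$ the integers in the tree formula are given by a sign rule, and
the formula has at most $(1+d/2)^{d-1}$ distinct monomials
(Section~\ref{s:SL}). One would prefer a short sum of monomials in better
chosen minors, or a small determinant. In Section~\ref{s:lower} we prove
that the first does not exist: an expression for $m_k$ that is valid on
the whole component can require $C^d$ monomials, with $C>1$, whichever
minors of $z$ are used (Theorem~\ref{t:exp}). The second exists if and
only if Valiant's classes $\VP$ and $\VBP$ are equal
(Theorem~\ref{t:univ}). We have not determined the exact growth between
$C^d$ and $(1+d/2)^{d-1}$.

\begin{rem}
The strata in Section~\ref{s:group} and their free parameters are, up to
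conventions, those of Webster and Yakimov \cite[Theorem 5.2]{WY}. They
asked for a Chamber Ansatz for these parameters \cite[Question 1]{WY}, and
Theorem~\ref{t:group} supplies one. For the open strata much more is
known. We refer to Galashin and Lam \cite{GL}, where echelon
representatives play a central role, and to \cite{GLS} for double braid
words. For arbitrary Deodhar components of Grassmannians, Kodama and
Williams \cite{KW} gave formulas in Pl\"ucker coordinates, again with a
recursive term, and Talaska and Williams \cite{TW} gave network
parametrizations. The passage from a recursion to a sum over trees is the
classical method of formal inversion, see \cite{BCW}.
Section~\ref{s:lower} explains why one should not expect a much simpler
answer here.
\end{rem}

\section{Notation and basic definitions}

We mostly keep the notation of \cite{MR}. Fix a pinning
$(T,B^+,B^-,x_i,y_i;\,i\in I)$ of $G$. Let $U^\pm$ be the unipotent
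radicals, $W$ the Weyl group, $\alpha_i$ the simple roots, $\omega_i$ the
fundamental weights, and $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$.
Put $\dot s_i=x_i(-1)y_i(1)x_i(-1)$, and define $\dot w$ by multiplying
along a reduced expression. A calculation in $SL_2$ gives
\begin{equation}\label{e:sl2}
\begin{gathered}
x_i(a)\dot s_i=y_i(a\inv)\alpha_i^\vee(a)x_i(-a\inv)\qquad(a\ne0),\\
\dot s_ix_i(a)=y_i(-a)\dot s_i,\qquad \dot s_i^2=\alpha_i^\vee(-1).
\end{gathered}
\end{equation}
Let $\xi_i$ be a highest weight vector of the Weyl module $V(\omega_i)$,
and let $\langle\eta,\dot v\xi_i\rangle$ be the coefficient of
$\dot v\xi_i$ in $\eta$. The \emph{minors} of $g\in G$ are
$\Delta^{v\omega_i}_{w\omega_i}(g)=\langle g\dot w\xi_i,\dot v\xi_i\rangle$.
Laurent monomials are allowed to carry a sign. For $Y\in G$ we define
$v(Y)\in W$ by $Y\in B^-v(Y)B^+$.

\begin{defn}\label{d:adm}
The \emph{admissible factors} $g$ at $(v,i)\in W\times I$, and their
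\emph{targets} $\hat v$, are
\[
\begin{array}{lll}
g=y_i(t),\ t\in\K^*,&\hat v=v,&\text{if }vs_i>v,\\
g=\dot s_i,&\hat v=vs_i,&\text{if }vs_i>v,\\
g=x_i(m)\dot s_i\inv,\ m\in\K,\quad&\hat v=vs_i,\quad&\text{if }vs_i<v.
\end{array}
\]
\end{defn}

By \eqref{e:sl2} these factors form a system of representatives for
$B^+\dot s_iB^+/B^+$, and $\dot vg\in U^-\dot{\hat v}$.

A \emph{gallery} of type $(i_1,\dots,i_n)$ is a sequence of flags
$Y_kB^+$, $0\le k\le n$, with $Y_0=1$ and
$Y_{k-1}\inv Y_k\in B^+\dot s_{i_k}B^+$. It can be written uniquely as
$g_{(k)}B^+$, where $g_{(k)}=g_1\cdots g_k$, $v_{(0)}=1$, and $g_k$ is
admissible at $(v_{(k-1)},i_k)$ with target $v_{(k)}$. Then
$g_{(k)}\in U^-\dot v_{(k)}$. We write $J^\circ$, $J^+$ and $J^-$ for the
sets of $k$ in the three cases of Definition~\ref{d:adm}, and $t_k$ and
$m_k$ for the parameters. Put $J=J^\circ\cup J^-$.

Suppose that the type is a reduced expression $\bw$ for $w$, with partial
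products $w_{(k)}$. Then the gallery is determined by its endpoint
$z\dot wB^+$, where $z\in U^+$, and consists of the flags
$z\dot w_{(k)}B^+$. The sequences $\bv=(v_{(0)},\dots,v_{(n)})$ which occur
are the distinguished subexpressions $\bv\prec\bw$. The endpoints with a
given $\bv$ form the \emph{Deodhar component} $\RR$. With $i=i_k$, set
\begin{equation}\label{e:r}
r_k=\Delta^{v_{(k-1)}\omega_i}_{w_{(k)}\omega_i}(z)\,
\Delta^{v_{(k-1)}\omega_i}_{w_{(k-1)}\omega_i}(z)
\prod_{j\ne i}\Delta^{v_{(k)}\omega_j}_{w_{(k)}\omega_j}(z)^{a_{ji}}.
\end{equation}
The generalized Chamber Ansatz \cite[Theorem 7.1]{MR} states that
\begin{equation}\label{e:MR}
t_k=r_k\inv\quad(k\in J^\circ),\qquad
m_k=r_k-\Delta^{v_{(k-1)}\omega_i}_{s_i\omega_i}(g_{(k-1)})\quad(k\in J^-).
\end{equation}

\section{A Chamber Ansatz without correction term}

Let $U_v=U^-\cap\dot vU^-\dot v\inv$. If $v=v(Y)$, then $YB^+$ contains
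exactly one element of $U_v\dot v=U^-\dot v\cap\dot vB^-$. We call it the
\emph{echelon representative} $\psi(Y)$. The map $YB^+\mapsto\psi(Y)$ is a
cross-section which is regular on each opposite Bruhat cell.

\begin{thm}\label{t:echelon}
Let $z\dot wB^+\in\RR$. Then
$\psi(z\dot w_{(k)})=\tilde g_1\cdots\tilde g_k$ for all $k$, where
\[
\tilde g_k=\begin{cases}
y_{i_k}(r_k\inv)&k\in J^\circ,\\
\dot s_{i_k}x_{i_k}(c_k)&k\in J^+,\\
x_{i_k}(r_k)\dot s_{i_k}\inv&k\in J^-,
\end{cases}
\qquad
c_k=\frac{\Delta^{v_{(k)}\omega_{i_k}}_{w_{(k-1)}\omega_{i_k}}(z)}
{\Delta^{v_{(k-1)}\omega_{i_k}}_{w_{(k-1)}\omega_{i_k}}(z)}.
\]
\end{thm}

We prove a single step in a form that will also serve for the group. For
$Y\in G$ and $v=v(Y)$ put
\[
R_i(Y)=\Delta^{v\omega_i}_{s_i\omega_i}(Y)\,\Delta^{v\omega_i}_{\omega_i}(Y)
\prod_{j\ne i}\Delta^{v\omega_j}_{\omega_j}(Y)^{a_{ji}},\qquad
C_i(Y)=\frac{\Delta^{vs_i\omega_i}_{\omega_i}(Y)}{\Delta^{v\omega_i}_{\omega_i}(Y)},
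\]
\[
\gamma_i(Y)=\begin{cases}
y_i(R_i(Y)\inv)&\text{if }vs_i>v\text{ and }R_i(Y)\ne0,\\
\dot s_ix_i(C_i(Y))&\text{if }vs_i>v\text{ and }R_i(Y)=0,\\
x_i(R_i(Y))\dot s_i\inv&\text{if }vs_i<v.
\end{cases}
\]

\begin{lem}\label{l:step}
We have $\psi(Y\dot s_i)=\psi(Y)\gamma_i(Y)$. Moreover $v(Y\dot s_i)$ is
$v$ in the first case and $vs_i$ in the other two.
\end{lem}

\begin{proof}
Write $Y=\psi(Y)x_i(r)hb$ with $h\in T$ and
$b\in U^+\cap\dot s_iU^+\dot s_i\inv$. Since $\dot v\inv\psi(Y)\in U^-$,
\[
\Delta^{v\omega_j}_{\omega_j}(Y)=\omega_j(h),\qquad
\Delta^{v\omega_i}_{s_i\omega_i}(Y)
=\langle x_i(r)hb\dot s_i\xi_i,\xi_i\rangle=r\cdot(s_i\omega_i)(h).
\]
As $s_i\omega_i=-\omega_i-\sum_{j\ne i}a_{ji}\omega_j$, we get $r=R_i(Y)$.
Hence
\[
Y\dot s_iB^+=\psi(Y)x_i(r)\dot s_iB^+=\psi(Y)\gamma_i(Y)B^+
\]
in each case. It remains to see that $\psi(Y)\gamma_i(Y)$ is in echelon
form. Recall that
\[
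U_u=U_{us_i}\cdot\dot u\,y_i(\K)\,\dot u\inv\qquad\text{whenever }us_i>u.
\]
With $u=v$ this settles the first case. With $u=vs_i$ it settles the
third, because there $\dot vx_i(r)\dot s_i\inv=\dot uy_i(-r)$. In the
second case write $\psi(Y)=y\dot vy_i(c)$ with $y\in U_{vs_i}$. The element
$y$ does not change the coefficient of $\dot v\dot s_i\xi_i$ in any vector,
so $c=C_i(\psi(Y))=C_i(Y)$. Therefore $\psi(Y)\gamma_i(Y)=y\dot v\dot s_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:echelon}]
Start from $\psi(z)=1$ and apply Lemma~\ref{l:step} to
$Y=z\dot w_{(k-1)}$ and $i=i_k$, for $k=1,\dots,n$.
\end{proof}

\section{A closed formula for the correction term}\label{s:closed}

For each positive root $\beta$ fix a Chevalley basis element $F_\beta$ of
weight $-\beta$. Its root subgroup acts on Weyl modules by
$y_\beta(p)=\sum_cp^cF_\beta^{(c)}$, where the $F_\beta^{(c)}$ are divided
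powers. For $k\in J$ the root $\beta_k=v_{(k)}\alpha_{i_k}$ is positive,
and
$\dot v_{(k)}y_{i_k}(p)\dot v_{(k)}\inv=y_{\beta_k}(\epsilon_kp)$ for a
sign $\epsilon_k$. Put
\[
(p_k,q_k)=\begin{cases}
(\epsilon_kt_k,\ \epsilon_kr_k\inv)&k\in J^\circ,\\
(-\epsilon_km_k,\ -\epsilon_kr_k)&k\in J^-.
\end{cases}
\]
The $q_k$ are Laurent monomials in minors of $z$, and the $p_k$ are the
unknowns. Moving the simple reflections to the right gives
\begin{equation}\label{e:N}
g_{(k)}=N_k\dot v_{(k)},\qquad N_k=\prod_{j\in J,\ j\le k}y_{\beta_j}(p_j).
\end{equation}
Here and below, indices in a product increase from left to right.

Let $k\in J^-$ and $\bc\in\mathbb Z_{\ge0}^J$. If $\bc$ is supported on
indices $j\le k$, define the integer
\[
\kappa_k(\bc)=\epsilon_k\Big\langle\prod_{j\in J}F_{\beta_j}^{(\bc_j)}
\ \dot v_{(k)}\xi_{i_k},\ \dot v_{(k-1)}\xi_{i_k}\Big\rangle,
\]
and otherwise put $\kappa_k(\bc)=0$. Let $k^-$ be the largest $j<k$ in
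$J^-$ with $\beta_j=\beta_k$. If there is none, put $k^-=0$ and
$\kappa_0=0$. Finally, let
\[
\lambda_k=q_k\quad(k\in J^\circ),\qquad
\lambda_k=q_k-\sum_{\substack{j\in J,\ \beta_j=\beta_k\\ k^-\le j<k}}q_j
\quad(k\in J^-).
\]

\begin{defn}
A \emph{$k$-tree} on a finite set of integers is a finite plane rooted
tree whose vertices $\nu$ have labels $j(\nu)$ in that set, as follows.
The root has label $k$. The labels of the children of $\nu$ are smaller
than $j(\nu)$ and increase weakly from left to right. We write $\bc(\nu)$
for the vector of multiplicities of these labels.

A $k$-tree on $J$ is \emph{balanced} if every vertex $\nu$ which is not a
leaf has at least two children, has $j(\nu)\in J^-$, and satisfies
$\beta_{j(\nu)}=\sum_j\bc(\nu)_j\beta_j$.
\end{defn}

The number of leaves of a balanced $k$-tree is at most the height of
$\beta_k$.

\begin{thm}\label{t:closed}
Let $z\dot wB^+\in\RR$ and $k\in J^-$. Then
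\[
m_k=-\epsilon_k\sum_{\tau}\ \prod_{\nu\text{ a leaf}}\lambda_{j(\nu)}
\prod_{\nu\text{ not a leaf}}
\big(\kappa_{j(\nu)^-}(\bc(\nu))-\kappa_{j(\nu)}(\bc(\nu))\big),
\]
where $\tau$ runs over the balanced $k$-trees and $\nu$ over the vertices
of $\tau$. The correction term in \eqref{e:MR} is $r_k$ minus this
expression.
\end{thm}

We separate out the formal part of the proof, which will be used twice.

\begin{lem}\label{l:tree}
Let finitely many elements $p_k$ of a commutative ring satisfy
$p_k=\sum_\bc K_k(\bc)\prod_jp_j^{\bc_j}$, where each sum is finite and
runs over vectors supported on indices $j<k$. Then
$p_k=\sum_\tau\prod_{\nu\in\tau}K_{j(\nu)}(\bc(\nu))$, summed over all
$k$-trees. Only finitely many terms are nonzero.
\end{lem}

\begin{proof}
A $k$-tree amounts to a vector $\bc$ together with an ordered list of
$\bc_j$ many $j$-trees for each $j<k$. So the tree sums are finite and
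satisfy the same recursion as the $p_k$, by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:closed}]
Let $i=i_k$. The elements $g_{(k)}$ and $\psi(z\dot w_{(k)})$ lie in
$U^-\dot v_{(k)}$ and represent the same flag, so they agree on $\xi_i$.
Since $\psi(z\dot w_{(k-1)})\in\dot v_{(k-1)}U^-$, Theorem~\ref{t:echelon}
gives
\[
\langle g_{(k)}\xi_i,\dot v_{(k-1)}\xi_i\rangle
=\langle x_i(r_k)\dot s_i\inv\xi_i,\xi_i\rangle=-r_k.
\]
Expanding the left side by \eqref{e:N}, we obtain
$q_k=\sum_\bc\kappa_k(\bc)p^\bc$. By weights, $\kappa_k(\bc)$ vanishes
unless $\sum_j\bc_j\beta_j=\beta_k$. Also
$F_{\beta_k}\dot v_{(k)}\xi_i=\epsilon_k\dot v_{(k-1)}\xi_i$. Thus
\begin{equation}\label{e:q}
q_k=\sum_{j\le k,\ \beta_j=\beta_k}p_j+\sum_{|\bc|\ge2}\kappa_k(\bc)p^\bc,
\end{equation}
and the last sum involves only indices $j<k$. Subtract the same identity
for $k^-$, if $k^-\ne0$. The indices $j\in J$ with $k^-<j<k$ and
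$\beta_j=\beta_k$ lie in $J^\circ$, where $p_j=q_j=\lambda_j$ by
\eqref{e:MR}. Hence
\[
p_k=\lambda_k+\sum_{|\bc|\ge2}\big(\kappa_{k^-}(\bc)-\kappa_k(\bc)\big)p^\bc .
\]
Now apply Lemma~\ref{l:tree}. Only balanced trees contribute.
\end{proof}

\begin{rem}\label{r:coord}
The substitution \eqref{e:q} is unitriangular, so the $q_j$ with $j\in J$
are coordinates on $\RR$; compare \cite[Proposition 8.1]{MR}.
Theorem~\ref{t:closed} gives the expansion of $m_k$ in these coordinates.
\end{rem}

\section{The Chamber Ansatz for the whole group}\label{s:group}

Let $\theta$ be the involutive automorphism of $G$ which exchanges
$x_i(a)$ with $y_i(a)$ and inverts $T$. The anti-automorphism
$g^*=\theta(g)\inv$ fixes each $\dot s_i$ and each element of $T$, and
exchanges $U^+$ with $U^-$. It preserves the functions
$\Delta^{\omega_i}_{\omega_i}$, so the minors of $g^*$ are minors of $g$ up
to sign.

\subsection{Strata and their parameters}
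Fix $w,w'\in W$ and a shuffle $(i_1,\dots,i_n)$ of reduced words for them.
A position is \emph{plain} if its letter comes from $w$, and \emph{primed}
otherwise. Let $w_{(k)}$ and $w'_{(k)}$ be the products of the plain and of
the primed letters among the first $k$. For
$X\in B^+\dot wB^+\cap B^-\dot w'B^-$ choose $z,z'\in U^+$ with
$XB^+=z\dot wB^+$ and $\theta(X)B^+=z'\dot w'B^+$. Put
\[
A_k=z\dot w_{(k)},\qquad A'_k=z'\dot w'_{(k)},\qquad
Z_k=(A'_k)^*A_k,\qquad u_{(k)}=v(Z_k).
\]
\emph{Every definition and statement in this section includes its mirror
image, in which plain and primed objects are exchanged.} For instance
$Z'_k=Z_k^*$ and $u'_{(k)}=u_{(k)}\inv$, and the standard representative
of $u'_{(k)}$ is $\dot u'_{(k)}=\dot u_{(k)}^*$. Up to sign, the minors of
all $Z_k$ and $Z'_k$ are minors of the single element $Z=(z')^*z$, which
takes the place of the twist in \cite{FZ}.

A \emph{stratum} is the set of $X$ with a given sequence
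$\bu=(u_{(0)},\dots,u_{(n)})$. We have $u_{(0)}=1$, and $u_{(n)}=1$ because
$\theta(X)^*X=1$. Call a sequence with these endpoints
\emph{distinguished} if, for plain $k$, the element $u_{(k)}$ is the target
of an admissible factor at $(u_{(k-1)},i_k)$, and the mirror condition
holds for primed $k$. Choose such factors $g_k$, and define $J^\circ$,
$J^\pm$, $t_k$ and $m_k$ as before. Set $f_0=f'_0=1$ and, for plain $k$,
\begin{equation}\label{e:f}
f_k=f_{k-1}g_k,\qquad
f'_k=f'_{k-1}\,\theta(\dot u_{(k-1)}g_k\dot u_{(k)}\inv)\in f'_{k-1}U^+.
\end{equation}
By induction,
\begin{equation}\label{e:frame}
(f'_k)^*f_k=\dot u_{(k)}.
\end{equation}
If all $u_{(k)}$ equal $1$, then $f_n$ is the product of the
$y_{i_k}(t_k)$ for plain $k$ and the $x_{i_k}(t_k)$ for primed $k$, as in
\cite{FZ}.

\subsection{The formulas}
For plain $k$ let $\rho_k=\pm1$ if $k\in J^\pm$, and
\[
\rho_k=\Delta^{u_{(k)}\omega_{i_k}}_{\omega_{i_k}}(Z_k)\Big/
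\Delta^{u_{(k)}\omega_{i_k}}_{\omega_{i_k}}(Z_{k-1})
\qquad\text{if }k\in J^\circ .
\]
For any $k$ let $\sigma_k$ be the product of the $s_{i_j}$ over the plain
$j\le k$ outside $J^\circ$, and put
\[
h_k=\prod_{j\le k,\ j\text{ plain}}
(\sigma_k\inv\sigma_j\alpha_{i_j}^\vee)(\rho_j)\in T,\qquad
Y_k=(h'_k)\inv Z_k.
\]
For $Y\in G$ choose a reduced expression $s_{j_1}\cdots s_{j_l}$ for
$v(Y)\inv$ and let
\[
\Gamma(Y)=\gamma_{j_1}(Y)\,\gamma_{j_2}(Y\dot s_{j_1})\cdots
\gamma_{j_l}(Y\dot s_{j_1}\cdots\dot s_{j_{l-1}}).
\]
For plain $k$ define
\[
\tilde g_k=\begin{cases}
\gamma_{i_k}(Y_{k-1})\,\Gamma(Y_k)&\text{if $k<n$ and $k+1$ is primed},\\
\gamma_{i_k}(Y_{k-1})&\text{otherwise},
\end{cases}
\qquad \tilde g'_k=\theta(\tilde g_k).
\]
Together with the mirror image, this defines every $\tilde g_k$ as a
product of elements $\dot s_i^{\pm1}$, $x_i(a)$ and $y_i(a)$, in which each
$a$ is a Laurent monomial in minors of $Z$.

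\begin{thm}\label{t:group}
\begin{enumerate}
\item The stratum of $\bu$ is nonempty if and only if $\bu$ is
distinguished. In that case $X=f_nh$ defines a bijection from
$(\K^*)^{J^\circ}\times\K^{J^-}\times T$ onto it.
\item For plain $k\in J^\circ$ and for $j\in I$,
\[
t_k=\rho_k\inv\alpha_{i_k}(h_{k-1})\inv,\qquad
\omega_j(h)=\omega_j(h_n)\,\Delta^{w\omega_j}_{\omega_j}(X).
\]
\item We have $X=\tilde g_1\cdots\tilde g_n\,h$.
\item For $k\in J^-$ we have
$m_k=\sum_\tau\prod_{\nu\in\tau}K_{j(\nu)}(\bc(\nu))$, summed over the
$k$-trees on $J^-$. Here, for plain $k$ and $i=i_k$,
\[
K_k(\bc)=\delta_{\bc,0}\,R_i(Y_{k-1})-
\big\langle(\tilde g_1\cdots\tilde g_{k-1})\inv f_{k-1}[\bc]\,
\dot s_i\xi_i,\ \xi_i\big\rangle .
\]
The operator $f_{k-1}[\bc]$ is the product \eqref{e:f} for $f_{k-1}$, with
the $t_j$ given by $(2)$, and with each $x_{i_j}(m_j)$ or $y_{i_j}(m_j)$
replaced by the $\bc_j$-th divided power of its Chevalley generator.
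\end{enumerate}
\end{thm}

Part (1) is essentially due to Webster and Yakimov \cite{WY}. We include
the short proof in our conventions.

\begin{proof}[Proof of $(1)$ and $(2)$]
Let $X$ be given. We claim that there is a unique choice of admissible
factors with $f_kB^+=A_kB^+$ and $f'_kB^+=A'_kB^+$ for all $k$. Indeed, at
a plain position the first condition determines $g_k$, and the second
persists by \eqref{e:f}. By \eqref{e:frame} the target of $g_k$ is
$v(Z_k)$. At the end $f'_n=\theta(f_n)$, so
$f_n\inv X\in B^+\cap B^-=T$. Conversely, take any distinguished $\bu$ and
any parameters. After removing repetitions, the flags $f_kB^+$ and
$f'_kB^+$ form galleries of reduced types. They are therefore the
galleries attached to $X=f_nh$, and $X$ lies in the stratum of $\bu$ by
\eqref{e:frame}. This proves (1).

Define $\hat h_k\in T$ by $A_k\in f_k\hat h_kU^+$. We show that
$\hat h_k=h_k$. Both start at $1$ and are unchanged at primed positions.
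Let $k$ be plain and $i=i_k$. For some $a\in\K$ we have
\[
A_k=A_{k-1}\dot s_i\in f_{k-1}x_i(a)\dot s_i\,s_i(\hat h_{k-1})\,U^+ .
\]
If $k\in J^\pm$, then \eqref{e:sl2} gives
$\hat h_k=\alpha_i^\vee(\pm1)s_i(\hat h_{k-1})$. If $k\in J^\circ$, then
$a=t_k\inv$ and
\[
\hat h_k=\alpha_i^\vee(t_k\inv)s_i(\hat h_{k-1})
=\alpha_i^\vee(\rho)\hat h_{k-1},\qquad
\rho=t_k\inv\alpha_i(\hat h_{k-1})\inv .
\]
By \eqref{e:frame} we have $Z_k\in U^-\hat h'_k\dot u_{(k)}\hat h_kU^+$, so
$\rho_k=\omega_i(\hat h_k)/\omega_i(\hat h_{k-1})=\rho$. Thus $\hat h_k$
satisfies the same recursion as $h_k$, and the formula for $t_k$ follows.
Finally, apply $\Delta^{w\omega_j}_{\omega_j}$ to
$z\dot w\in Xh\inv h_nU^+$ to obtain the formula for $h$.
\end{proof}

For the remaining parts we put each of the two flags in echelon form
relative to the other. Let $P_k=(h'_k)\inv(A'_k)^*$, so that $Y_k=P_kA_k$,
and let $\tilde f_k=P_k\inv\psi(Y_k)$.

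\begin{lem}\label{l:switch}
We have $\tilde f_k\in f_kU^+$, with $\tilde f_k=f_k$ if $u_{(k)}=1$.
Moreover $\theta(\tilde f'_k)=\tilde f_k\,\Gamma(Y_k)$.
\end{lem}

\begin{proof}
Write $u=u_{(k)}$. By \eqref{e:frame} and $A'_k\in f'_kh'_kU^+$, the
element $P_kf_k$ lies in $U^-\dot u\cap Y_kB^+$. So does $\psi(Y_k)$. Hence
$f_k\inv\tilde f_k\in U^+\cap\dot u\inv U^-\dot u$, which proves the first
assertion.

By Lemma~\ref{l:step}, all factors of $\Gamma(Y_k)$ have the form
$x_j(a)\dot s_j\inv$, so $\Gamma(Y_k)\in U^+\dot u\inv$. By the same lemma,
$\psi(Y_k)\Gamma(Y_k)=\psi(Y_k\dot u\inv)\in U^-$. Thus
$e=\tilde f_k\Gamma(Y_k)$ satisfies
\[
e\in\theta(A'_k)B^-,\qquad e\in f_kU^+\dot u\inv,\qquad
A_k\inv e=Y_k\inv\psi(Y_k\dot u\inv)\in\dot u\inv B^+ .
\]
Since $\theta(P'_k)=h_kA_k\inv\in U^+f_k\inv$, the last two relations give
$\theta(P'_k)e\in U^+\dot u\inv\cap\dot u\inv B^+$. Applying $\theta$, we
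get $P'_k\theta(e)\in U^-\dot u'\cap\dot u'B^-$. The first relation gives
$P'_k\theta(e)\in Y'_kB^+$. Therefore $P'_k\theta(e)=\psi(Y'_k)$, that is,
$\theta(e)=\tilde f'_k$.
\end{proof}

\begin{proof}[Proof of $(3)$ and $(4)$]
For plain $k$ we have $P_k=P_{k-1}$ and $Y_k=Y_{k-1}\dot s_{i_k}$. So
$\tilde f_k=\tilde f_{k-1}\gamma_{i_k}(Y_{k-1})$ by Lemma~\ref{l:step}.
Using Lemma~\ref{l:switch} at each change between plain and primed
letters, we find that $\tilde g_1\cdots\tilde g_{k-1}$ equals
$\tilde f_{k-1}$ if $k$ is plain, and $\theta(\tilde f'_{k-1})$ if $k$ is
primed. The full product is $\tilde f_n$ or $\theta(\tilde f'_n)$. Both
equal $f_n$, which proves (3).

Let $k\in J^-$ be plain and $i=i_k$. Then
\[
f_{k-1}x_i(m_k)\dot s_iB^+=A_kB^+=\tilde f_{k-1}x_i(R_i(Y_{k-1}))\dot s_iB^+.
\]
An element $b\in U^+$ acts on the flags $x_i(m)\dot s_iB^+$ by adding
$\Delta^{\omega_i}_{s_i\omega_i}(b)$ to $m$. Hence
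\[
m_k=R_i(Y_{k-1})-\Delta^{\omega_i}_{s_i\omega_i}(\tilde f_{k-1}\inv f_{k-1})
=\sum_\bc K_k(\bc)m^\bc,
\]
and Lemma~\ref{l:tree} gives (4).
\end{proof}

\begin{rem}
The formulas for $t_k$ and $m_k$ were proved without using $u_{(n)}=1$.
They therefore hold for every pair $z,z'\in U^+$, and so on all the strata
of $G/B^+\times G/B^-$ considered in \cite{WY}.
\end{rem}

\section{The closed formula for $SL_d$}\label{s:SL}

Let $G=SL_d$ with its standard pinning. We write positive roots as pairs
$(a,b)$ with $a<b$, and take for $F_{(a,b)}$ the matrix unit $E_{ba}$. We
view $v_{(k)}$ as the left-to-right order $v_{(k)}(1),\dots,v_{(k)}(d)$ of
$d$ \emph{strands}. If a flag is generated by a basis whose vectors have
distinct first nonzero coordinates, then these coordinates give its order.

Formula \eqref{e:N} holds for any gallery and has the following meaning.
The columns $\bn_1,\dots,\bn_d$ of $N_k$, taken in the order $v_{(k)}$,
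generate the $k$-th flag. Each step involves two adjacent strands $a<b$. A
step in $J^+$ leaves the columns unchanged. A step $k\in J$ has
$\beta_k=(a,b)$, ends with $a$ to the left of $b$, and replaces $\bn_a$ by
$\bn_a+p_k\bn_b$. The number $p_k$ is determined by the condition that the
new column lies in the new $i_k$-dimensional subspace.

\begin{prop}\label{p:SL}
Let $k\in J^-$, $\beta_k=(a,b)$ and $S=v_{(k)}\{1,\dots,i_k\}$. Then
$\kappa_k(\bc)\ne0$ if and only if $\bc$ is the indicator vector of a set
of indices $j_1,\dots,j_l\le k$ with the following properties.
\begin{enumerate}
\item $\beta_{j_s}=(b_{s-1},b_s)$ for a chain $a=b_0<b_1<\dots<b_l=b$.
\item For $0<s<l$, we have $j_s<j_{s+1}$ if and only if $b_s\in S$.
\end{enumerate}
In that case $\kappa_k(\bc)=(-1)^{|S\cap\{b_1,\dots,b_{l-1}\}|}$. As a
polynomial in the $q_j$, the parameter $m_k$ has degree less than $d$ and
at most $(1+d/2)^{d-1}$ monomials.
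\end{prop}

\begin{proof}
A sum of positive roots equals $(a,b)$ only if the summands form a chain.
The number $\kappa_k(\bc)$ is computed by applying the matrix units, in
decreasing order of their indices $j_s$, to $e_S=\bigwedge_{c\in S}e_c$,
and comparing the result with $E_{ba}e_S$. The result is nonzero exactly
when each $b_s\in S$ is vacated before it is filled, and each
$b_s\notin S$ is filled before it is vacated, for $0<s<l$. This is (2).
Each element of $S$ in the chain then moves to the next element of
$S\cup\{b\}$ in the chain, which gives the sign of a cycle as stated.

By Theorem~\ref{t:closed} every monomial of $m_k$ also comes from a chain.
Let $n_c$ be the number of $j\in J$ for which $\beta_j$ ends in $c$. There
are at most $\prod_{c=2}^d(1+n_c)$ chains, and $\sum_cn_c\le d(d-1)/2$. The
bound follows from the inequality of the means.
\end{proof}

\subsection*{An example}
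In $SL_5$ take $\bw=s_1s_2s_1s_3s_2s_1s_4s_3s_2s_1$, with $J^+=\{3,5\}$ and
$J^-=\{9,10\}$. The relevant roots are $\beta_1=\beta_{10}=(1,2)$,
$\beta_2=\beta_6=(2,3)$ and $\beta_9=(1,3)$. Among these indices only $9$
has sign $-1$. There are three balanced $9$-trees: a single vertex, and a
root with children $1,2$ or with children $1,6$. For $k=9$ we have
$S=\{1,2\}$, so $\kappa_9=-1$ for both pairs of children. The only balanced
$10$-tree is a single vertex. We obtain
\[
m_9=r_9+\frac1{r_1r_2}+\frac1{r_1r_6},\qquad m_{10}=r_{10}+\frac1{r_1}.
\]

\section{Lower bounds}\label{s:lower}

From now on $G=SL_d$ and $\K$ is algebraically closed. Let
\[
\ZZ=\{z\in U^+\cap\dot wU^-\dot w\inv\mid z\dot wB^+\in\RR\}.
\]
A \emph{regular monomial} is a constant multiple of a product of arbitrary
minors of $z$ and of inverses of minors which vanish nowhere on $\ZZ$. The
monomials of Proposition~\ref{p:SL} are regular.

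\begin{thm}\label{t:exp}
There is an absolute constant $C>1$ with the following property. For all
large $d$ there are $\bv\prec\bw$ and $k\in J^-$ such that $m_k$, as a
function on $\ZZ$, is not a sum of fewer than $C^d$ regular monomials.
\end{thm}

Recall that $\VP$ consists of the families of polynomials whose degree and
arithmetic circuit size are polynomially bounded. Its subclass $\VBP$
consists of the determinants of polynomial size whose entries are constants
or variables. Equivalently, it consists of the entries of products of
polynomially many such matrices. Consequently a determinant or matrix
product of polynomial size is still in $\VBP$ if its entries are such
determinants. For these facts see \cite[Section 2]{Bu}. Whether $\VP=\VBP$
is an open problem.

\begin{thm}\label{t:univ}
\begin{enumerate}
\item Let $P(\bx)$ have degree and circuit size at most $s$. Then there are
$d\le s^{O(1)}$, $\bv\prec\bw$, $k\in J^-$, and a matrix $z(\bx)$ whose
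entries are constants or $\pm x_l$, such that $z(\bx)\in\ZZ$ and
$m_k=P(\bx)$ for all $\bx$.
\item We have $\VP=\VBP$ if and only if every $m_k$ is a determinant of
size $d^{O(1)}$ whose entries are regular monomials with $d^{O(1)}$
factors.
\end{enumerate}
\end{thm}

To prove these theorems we first embed certain galleries of arbitrary type
into galleries of reduced type. We then show that they can carry out any
computation. An embedding with a similar purpose, into a larger Kac--Moody
group, is used in \cite{BH}.

\subsection{Schedules}
We identify permutations with permutation matrices. A \emph{schedule} on
$\K^D$ consists of orders $\pi_0=1,\pi_1,\dots,\pi_{M+1}$, a reduced word
for each $\pi_\mu\inv\pi_{\mu+1}$, and lower unitriangular matrices
$H_0=1,H_1,\dots,H_M$. We require that the columns of $H_{\mu-1}\pi_\mu$
and of $H_\mu\pi_\mu$ generate the same flag. \emph{Round} $\mu$ runs
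through the flags of $H_\mu\pi$, as $\pi$ goes from $\pi_\mu$ to
$\pi_{\mu+1}$ along the chosen word. Rounds $0,\dots,M$ together form a
gallery, whose orders of strands are the permutations $\pi$.

Let $d=(M+1)D$, and write $\K^d=V_M\oplus\dots\oplus V_0$, in this order,
with each $V_\mu=\K^D$. Let $z\in U^+$ have identity blocks on the
diagonal, blocks $-T_\mu:V_{\mu-1}\to V_\mu$, and zeros elsewhere, where
\begin{equation}\label{e:T}
T_\mu=\pi_\mu\inv H_\mu\inv H_{\mu-1}\pi_{\mu-1}.
\end{equation}

\begin{lem}\label{l:embed}
There are $\bv\prec\bw$, independent of the $H_\mu$, such that $z\in\ZZ$.
The parameters $p_k$ of the gallery of the schedule occur among those of
$z\dot wB^+$, at positions independent of the $H_\mu$.
\end{lem}

\begin{proof}
The flag $z\dot w_{(k)}B^+$ is generated by the columns of $z$ in the order
$w_{(k)}$, so we may describe $\bw$ by exchanges of adjacent columns. For
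$\mu=0,\dots,M$ we perform two phases. First move the columns of block
$\mu$ to the right end, past blocks $0,\dots,\mu-1$, preserving all other
relative orders. Then permute them by the word for
$\pi_\mu\inv\pi_{\mu+1}$. No pair of columns is exchanged twice, so $\bw$
is reduced. All pairs from different blocks are exchanged, so
$z\in\dot wU^-\dot w\inv$.

Let $\eta_{\mu,j}$ be the standard basis of $V_\mu$. View
$\Theta_\mu=H_\mu\pi_\mu$ as a map $V_\mu\to V_0$, and put
$\zeta_{\mu,j}=\Theta_\mu\eta_{\mu,j}$ and
$\eta'_{\mu,j}=\eta_{\mu,j}-\zeta_{\mu,j}$. We claim that the permuted
columns of blocks $0,\dots,\mu-1$ generate the same partial flag as
\[
\eta'_{1,1},\dots,\eta'_{1,D},\ \dots,\ \eta'_{\mu,1},\dots,\eta'_{\mu,D}.
\]
By induction, modulo blocks $0,\dots,\mu-2$ a vector $\eta\in V_{\mu-1}$ is
congruent to $\Theta_{\mu-1}\eta=\Theta_\mu T_\mu\eta$. So
$z\eta\equiv-\sum_j(T_\mu\eta)_j\,\eta'_{\mu,j}$. The claim follows,
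because
$T_\mu\pi_{\mu-1}\inv\pi_\mu=(H_\mu\pi_\mu)\inv H_{\mu-1}\pi_\mu$ is
invertible and upper triangular.

At stage $\mu$, the blocks $M,\dots,\mu+1$ still stand first and generate
the standard flag of $V_M\oplus\dots\oplus V_{\mu+1}$. Modulo this space,
the columns of block $\mu$ are the $\eta_{\mu,j}$. In the first phase, the
rest of the flag is thus generated by a shuffle of the $\eta_{\mu,j}$ with
the displayed list. For each $j$, replace the later of $\eta_{\mu,j}$ and
$\eta'_{\mu,j}$ by $\zeta_{\mu,j}$. Do the same in the second phase. The
resulting bases have distinct first nonzero coordinates, which do not
depend on the $H_\mu$. This determines $\bv$. These bases also show that
the flag induced on $V_0$ by intersection is that of $\Theta_\mu$
throughout the first phase, and runs through round $\mu$ in the second.

The columns $\bn_a$ for the strands $a$ of $V_0$ generate the induced flag.
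These columns, or their relative order, change exactly at the steps which
involve two strands of $V_0$, and each such step changes the induced flag.
So these are the steps of the second phases. At such a step, $p_k$ is
determined by the induced flags, by the same rule as in $\K^D$.
\end{proof}

\subsection{Programs}
Let $N$ be a lower unitriangular $D\times D$ matrix with columns $\bn_a$.
An \emph{instruction} is a triple $(a,b,x)$, where $a<b$ and $x$ is a
constant or a variable. It is legal if $N_{ca}=0$ for $a<c<b$, and its
effect is
\[
\bn_a\longmapsto\bn_a+(x-N_{ba})\bn_b.
\]
A \emph{program} is a sequence of legal instructions, starting from $N=1$.
Its size is $D$ plus the number of instructions.

A program is executed by the following schedule. Round $0$ passes to the
decreasing order, through steps in $J^+$. Each instruction $(a,b,x)$ then
takes three rounds. In the first, $H=1+xE_{ba}$ and strand $a$ moves left
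past $a+1,\dots,b$. In the second, $H$ is unchanged and $a$ moves back. In
the third, $H=1$ and nothing moves. This is a schedule, since in the
decreasing order all $H$ give the same flag. When $a$ has just passed $c$
in the first round, the new subspace is spanned by $e_{c+1},\dots,e_D$ and
$e_a+xe_b$. So the parameter of this step is $0$ for $c<b$, and is
$x-N_{ba}$ for $c=b$. The steps of the second round lie in $J^+$.

We note three consequences. First, by \eqref{e:T}, an instruction with a
variable $x$ contributes two entries $\pm x$ to $z$, and all other entries
of $z$ are constant. Second, instructions within an interval of strands
multiply $N$ on the right by a matrix which depends only on the principal
submatrix of $N$ on that interval. So a program may be run on any interval
on which this submatrix is the identity. Third, instructions on disjoint
intervals may share their three rounds, with $H=1+\sum xE_{ba}$. The
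subspaces just described are not affected by this.

We say that a program \emph{computes} $y=(y_1,\dots,y_l)$, where $l<D$, if
it ends with $N=1+\sum_iy_iE_{Di}$. We then call $1,\dots,l$ its sources
and $D$ its sink. A vector of constants and variables is computed by the
instructions $(i,l+1,y_i)$.

\begin{lem}\label{l:prog}
Let programs computing $y$ and $y'$, both of length $l$, be given. Let $Q$
be a constant $l'\times l$ matrix. Then $Qy$ is computed by one run of the
first program and $O(ll')$ further strands and instructions. The entrywise
product $y\odot y'$ is computed by one run of each program and $O(l)$
further instructions. The new instructions contain no variables.
\end{lem}

\begin{proof}
Let $a_j$ and $o$ be the sources and the sink of the first program. For
$Qy$, add new strands $a'_i$ smaller than all the old ones. Perform
$(a'_i,a_j,-Q_{ij})$ in decreasing order of $j$, and then run the program.
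Next perform $(a'_i,a_j,0)$ in increasing order of $j$. This gives
$\bn_{a'_i}=e_{a'_i}+(Qy)_ie_o$. Finally, the instructions $(a_j,o,0)$
reset the old columns.

For the product, let all strands of the second program be larger than
those of the first, and call its sources $b_i$ and its sink $o'$. Run the
first program. For each $i$ perform
\[
(o,b_i,1),\qquad(a_i,o,0),\qquad(o,b_i,0).
\]
Now $\bn_{a_i}=e_{a_i}-y_ie_{b_i}$, and the other columns are trivial. Run
the second program, and perform $(a_i,b_i,0)$ for each $i$. This gives
$\bn_{a_i}=e_{a_i}+y_iy'_ie_{o'}$. Finish with the instructions
$(b_i,o',0)$. The displayed columns show that every instruction is legal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:univ}]
By the depth reduction theorem of Valiant, Skyum, Berkowitz and Rackoff
\cite{VSBR}, $P$ has a circuit of size $s^{O(1)}$ with $O(\log s)$
alternating layers of linear combinations and twofold products. So $P$ is
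obtained from the vector $(1,\bx)$ by $O(\log s)$ operations
$y\mapsto Qy\odot Q'y$ on vectors of length $s^{O(1)}$, followed by a
linear form. By Lemma~\ref{l:prog} each operation doubles the size of the
program and adds $s^{O(1)}$. Hence either of $\pm P$ is computed by a
program of size $s^{O(1)}$. A last instruction $(1,D,0)$ has the parameter
$\mp P$. Lemma~\ref{l:embed} gives (1), for the appropriate sign.

Suppose that the determinants in (2) exist, and substitute $z(\bx)$. A
minor which vanishes nowhere on $\ZZ$ becomes a nonzero constant, and every
other minor becomes a determinant of size at most $d$. Thus $P$ is a
determinant of size $s^{O(1)}$, and $\VP=\VBP$. Conversely, \eqref{e:MR}
computes $m_k$ from the $q_j$ by a circuit of size $d^{O(1)}$, and its
degree is less than $d$. Choose for each $d$ an $m_k$ which needs the
largest determinant in the $q_j$. These form a family in $\VP$, so
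$\VP=\VBP$ bounds that size by $d^{O(1)}$. Each $q_j$ is a regular monomial
with at most four factors.
\end{proof}

\subsection{The exponential bound}
Let $\mathcal D$ be the set of nonzero determinants of matrices, of any
size, whose entries are constants or $\pm x_1,\dots,\pm x_9$, with each
variable occurring at most twice. The next lemma is a dimension count of
the kind used for such determinants in \cite{AJ}.

\begin{lem}\label{l:phi}
There is an irreducible polynomial $\varphi(x_1,\dots,x_9)$, of degree at
most one in each variable, which divides no element of $\mathcal D$.
\end{lem}

\begin{proof}
Suppose that an element of $\mathcal D$ is nonzero at $\bx^0$. By the
identity $\det(1+AB)=\det(1+BA)$, it is a constant multiple of
$\det(1+Q\Lambda)$. Here $Q$ is a constant $18\times18$ matrix, and
$\Lambda$ is diagonal, with each $x_l-x_l^0$ appearing twice. The pairs
$(Q,\bx^0)$ form a space of dimension $333$. Each $\det(1+Q\Lambda)$ is
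nonzero, so it has finitely many divisors up to scalars. The polynomials of
degree at most one in each variable form a $\mathbb P^{511}$, and the
divisors among them therefore form a constructible set of dimension at most
$333$. The reducible ones are products of polynomials in disjoint sets of
variables, and form a set of dimension at most $256$. So a general
$\varphi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
\emph{Step 1: a parameter which is a product.}
A linear map sends $(1,x_l)$ to the vector, indexed by subsets of
$\{1,\dots,9\}$, whose entry is $x_l$ at subsets containing $l$ and $1$
elsewhere. Multiply these nine vectors entrywise and apply a linear form.
By Lemma~\ref{l:prog} we obtain a program for $\varphi$, whose size is an
absolute constant, and in which each variable occurs in one instruction.

Let $L$ be even. Place $L$ copies of this program, with disjoint sets of
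variables $\bx_j$, on intervals $[o_{j-1},o_j]$, where
$1=o_0<\dots<o_L=D$. Put $\varphi_j=\varphi(\bx_j)$. Run all odd copies
simultaneously, and then all even copies. The result is
\[
N=\prod_{j\text{ odd}}(1+\varphi_jE_{o_j,o_{j-1}})
\prod_{j\text{ even}}(1+\varphi_jE_{o_j,o_{j-1}}).
\]
Add a last round with $H=1$. In it, descend from the decreasing order to an
order $u$ beginning with $o_2,o_4,\dots,o_{L-2},o_L,o_0$, and then exchange
$o_L$ and $o_0$. This round multiplies $N$ on the right by
$N'=N''(1+pE_{o_L,o_0})$, where $p$ is the last parameter. We have
$N''\in U_u$, because a pair of strands which has been put in increasing
order stays so.

Let $S=\{o_0,o_2,\dots,o_{L-2}\}$ and $S'=\{o_2,o_4,\dots,o_L\}$. The last
flag is a coordinate flag, so $NN'e_S=e_S$. Compare the coefficients of
$e_{S'}$ in $N'e_S=N\inv e_S$. On the left we get $\pm p$, since $U_u$ does
not change this coefficient. On the right we use
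\[
N\inv e_{o_{2j}}=e_{o_{2j}}-\varphi_{2j+1}e_{o_{2j+1}}
+\varphi_{2j+1}\varphi_{2j+2}e_{o_{2j+2}}
\]
and obtain a triangular determinant. Hence
$p=\pm\varphi_1\cdots\varphi_L$. The number of rounds is an absolute
constant. So Lemma~\ref{l:embed} gives $d=O(L)$, a family
$z(\bx_1,\dots,\bx_L)\in\ZZ$, and an index $k\in J^-$ with
$m_k=\pm\varphi_1\cdots\varphi_L$.

\emph{Step 2: the minors factorize.}
Give the row and the column of $z$ which belong to coordinate
$\pi_\mu\inv(a)$ of $V_\mu$ the label $(\mu,a)$. By \eqref{e:T}, the entry
in row $(\mu,b)$ and column $(\mu-1,a)$ is $-(H_\mu\inv H_{\mu-1})_{ba}$.
Let $\mu_0$ be the last round of the odd copies. Assign each row and column
to the copy containing its strand, with the following rule for a shared
strand $o_j$. The rows with $\mu\le\mu_0$ and the columns with $\mu<\mu_0$
go to the odd copy, and the others go to the even copy.

Then $z$ consists of $L$ rectangular diagonal blocks of bounded size,
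together with one further entry $1$ linking blocks $j$ and $j+1$ for each
$j<L$. This link is the diagonal entry at $(\mu_0,o_j)$. Block $j$ involves
only $\bx_j$, and its nonzero minors lie in $\mathcal D$. Consider a minor
of $z$. A nonzero term in its expansion uses the $j$-th link if and only if
the minor has different numbers of rows and columns in blocks $1,\dots,j$.
So all nonzero terms use the same links. Therefore every nonzero minor of
$z$ is, up to sign, a product of minors of the blocks.

\emph{Step 3: counting terms.}
By Lemma~\ref{l:phi}, $\varphi_j$ has a zero at which none of the nonzero
minors of block $j$ vanishes. Restrict $\bx_j$ to a line through this point
on which $\varphi_j$ is not identically zero. Let
$\Sigma_j\subset\mathbb P^1$ consist of $\infty$ and the zeros of those
minors on the line. Then $|\Sigma_j|\le\varsigma$ for an absolute constant
$\varsigma\ge2$.

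Suppose that $m_k$ is a sum of $K$ regular monomials. Their denominators
are constant on our family. Dividing by $m_k$, we obtain
\[
1=\sum_{l=1}^K\ b_l\prod_{j=1}^L\chi_{lj},\qquad b_l\in\K,
\]
where $\chi_{lj}$ is a product of nonzero minors of block $j$ divided by
$\varphi_j$. As a function on the $j$-th line, $\chi_{lj}$ has a pole. So
it has a zero, and this zero lies in $\Sigma_j$. At some point of
$\Sigma_L$, at least $K/\varsigma$ of the $\chi_{lL}$ vanish. Take constant
terms in a local parameter at that point. This gives an identity of the
same kind, with $L-1$ lines and at most $(1-1/\varsigma)K$ terms. After $L$
repetitions we find $1\le(1-1/\varsigma)^LK$.

For a given large $d$, take the largest even $L$ for which the construction
fits, and extend $z$ by an identity block. Then $L$ is at least a fixed
positive multiple of $d$, and the theorem follows.
\end{proof}

\end{document}
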